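\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\cH{\mathscr{H}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Accessible boundaries at the endpoint]{Accessible parts of the boundary at the endpoint exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^n$ have lower $s$-content regular complement. We find all $t$ for which the part of $\d\Omega$ reached from a point by John curves must have large $t$-dimensional content: they are the $t\le\min\{s,n-1\}$, with the single exception $s=t=n-1$. Throughout this range the set reached can be taken in the boundary of an NTA subdomain, and a chord-arc subdomain can be guaranteed exactly when $t<n-1$.

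At the exceptional pair we prove the estimate for complements that separate space locally. In particular, the theorem of Koskela, Nandi and Nicolau on simply connected planar domains holds with exponent $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the part of the boundary of a domain $\Omega\subsetneq\R^n$, $n\ge2$, that can be reached non-tangentially from an interior point, when all that is known about $\Omega$ is that its complement is thick.

Put $\delta_\Omega(y)=\dist(y,\Omega^c)$. A curve from $x$ to $z$ is {\it $c$-John} if $c\,\ell(y,z)\le\delta_\Omega(y)$ at each of its points $y$, where $\ell(y,z)$ is the length remaining between $y$ and $z$. The {\it $c$-visual boundary} $v_x(c)$ consists of the points of $\d\Omega$ at which such a curve from $x$ ends. The domain is {\it $c$-John with center $x$} if every point of $\overline\Omega$ is the end of one. We say that $\Omega$ has {\it lower $s$-content regular complement} if
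\begin{equation}\label{e:lcr}
\cH^s_\infty(B(\xi,r)\setminus\Omega)\ge c_0r^s\quad\text{for }\xi\in\d\Omega,\ 0<r<\diam\d\Omega.
\end{equation}
The problem is to decide for which $t$ this forces, for some $c$ and $C$,
\begin{equation}\label{e:visual}
\cH^t_\infty(v_x(c))\ge C^{-1}\delta_\Omega(x)^t\quad\text{for }x\in\Omega,\ \delta_\Omega(x)<\diam\d\Omega.
\end{equation}
Our main result answers this for every pair $(s,t)$, and does the same for the stronger question about chord-arc subdomains.

\begin{main}\label{t:main}
Let $0<s\le n$, let $\Omega\subsetneq\R^n$ satisfy \eqref{e:lcr}, and suppose that
\begin{equation}\label{e:range}
0<t\le\min\{s,n-1\},\qquad (s,t)\ne(n-1,n-1).
\end{equation}
There is $C=C(n,s,t,c_0)$ such that each $x\in\Omega$ with $\delta_\Omega(x)<\diam\d\Omega$ is the center of a $C$-NTA domain $\Omega_x\subseteq\Omega$ with
\begin{equation}\label{e:piece}
\cH^t_\infty(\d\Omega_x\cap\d\Omega)\ge C^{-1}\delta_\Omega(x)^t.
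\end{equation}
In particular \eqref{e:visual} holds. If $t<n-1$, then $\Omega_x$ is a $C$-chord-arc domain.

For every $t>0$ outside the range \eqref{e:range}, some domain satisfying \eqref{e:lcr} fails \eqref{e:visual}. When $t=n-1$, the domain $\Omega_x$ cannot in general be chord-arc, whatever the value of $s$.
\end{main}

NTA and chord-arc domains are recalled in Definition \ref{d:nta}. Bounded domains of either kind are John domains.

Estimate \eqref{e:visual} came to attention because it implies pointwise Hardy inequalities \cite{KL09}. Koskela, Nandi and Nicolau \cite{KNN18} proved it for bounded simply connected planar domains and $t<1$. Azzam \cite{Azz19} obtained \eqref{e:piece} with chord-arc subdomains for $t<s\le n-1$, and asked about $t=s<n-1$. Versions of \eqref{e:visual} in metric spaces, again with a loss of dimension, are in \cite{GK21,EGKS23a}. The strongest earlier result is due to Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKS23b}, who proved \eqref{e:visual} for $t=s<n-1$, also in metric spaces and for more general gauges.

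Thus two positive statements in Theorem \ref{t:main} are new. One is the chord-arc subdomain for $t=s<n-1$, where \cite{EGKS23b} provides John curves. The other is the case $t=n-1<s$, which is new even for John curves. To our knowledge, earlier results with $t=n-1$ assume an upper bound on the surface measure of $\d\Omega$. With such a bound and corkscrew conditions one even finds Lipschitz subdomains \cite{DJ90,Bad12,Azz18}. For Ahlfors regular boundaries, \eqref{e:visual} with $t=n-1$ is the weak local John condition studied in \cite{AHMMT20,Cap26}. Here the boundary may have any dimension.

Most of the negative part of Theorem \ref{t:main} is easy. A half-space rules out $t>n-1$, and the complement of an Ahlfors $s$-regular Cantor set rules out $t>s$. The failure at $s=t=n-1$ was deduced in \cite{Azz19} from facts about harmonic measure, including an example of Bishop and Jones \cite{BJ90}. Section \ref{s:examples} contains a direct example in every dimension, along with the one for chord-arc subdomains.

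The example for $s=t=n-1$ is built from sieves. Our second result says that \eqref{e:visual} survives at this pair if the complement contains pieces without holes.

\begin{definition}\label{d:walls}
The complement of $\Omega$ has {\it $c_0$-walls} if for all $\xi\in\d\Omega$ and $0<r<\diam\d\Omega$ there are an open convex set $G\subseteq B(\xi,r)$ and balls $B_1,B_2\subseteq G$ of radius $c_0r$ such that every curve in $G$ from $B_1$ to $B_2$ meets $\Omega^c$.
\end{definition}

\begin{main}\label{t:walls}
Suppose the complement of $\Omega\subsetneq\R^n$ has $c_0$-walls. There is $c=c(n,c_0)>0$ such that each $x\in\Omega$ with $\delta_\Omega(x)<\diam\d\Omega$ is the center of a $c$-John domain $\Omega_x\subseteq\Omega$ with
\[
\cH^{n-1}_\infty(\d\Omega_x\cap\d\Omega)\ge c\,\delta_\Omega(x)^{n-1}.
\]
\end{main}

We do not claim that this subdomain is NTA. In the plane we obtain the estimate that the introduction of \cite{KNN18} singles out as the strongest conceivable one.

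\begin{corollary}
There is an absolute constant $c>0$ such that every point $x$ of every simply connected domain $\Omega\subsetneq\R^2$ is the center of a $c$-John domain $\Omega_x\subseteq\Omega$ with $\cH^1_\infty(\d\Omega_x\cap\d\Omega)\ge c\,\delta_\Omega(x)$.
\end{corollary}

Indeed, all components of $\Omega^c$ are unbounded, and $\delta_\Omega(x)<\diam\d\Omega$ is automatic. Given $\xi$ and $r$, some continuum in $\overline B(\xi,r/4)\setminus\Omega$ joins $\xi$ to a point at distance $r/4$. Choose coordinates in which these points are $(0,0)$ and $(r/4,0)$. Let $G=(0,r/4)\times(-r/2,r/2)$, and take the balls of radius $r/8$ about $(r/8,\pm3r/8)$. A curve in $G$ between the balls, prolonged by two vertical rays, separates the two points. The rays miss the continuum, so the curve meets it. Hence $\Omega^c$ has $\frac18$-walls.

\medskip

Here is an outline of the proofs. The construction in \cite{Azz19} loses a constant factor each time it is restarted at a smaller scale, and pays for this by lowering the dimension. We restart only when there is a gain that covers the loss. From a point $x$ with $\delta_\Omega(x)=1$, either we reach a large piece of the boundary at once, or we reach well separated points $z$ near the boundary with $\sum\delta_\Omega(z)^t\ge1$. A stop-or-restart alternative, for intervals and Bloch functions, already appears in \cite{KNN18}. Section \ref{s:steps} shows that ours can be iterated without loss, and Section \ref{s:domain} turns the outcome into a subdomain by a variant of the sawtooth construction of \cite{HM14}.

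When $t<n-1$, the gain comes from the fact that anything which blocks the way is at least $(n-1)$-dimensional; the same threshold underlies \cite{EGKS23b}. When $t=n-1$ this gives nothing, and we send out parallel lines instead. A line that slips past the complement through a narrow gap lets us reach the rear side of the obstacle, at many different scales. Charging such lines to pieces of boundary that face the other way is an idea of David and Jerison \cite{DJ90}, who play it against an upper bound for surface measure. Having no such bound, we use these pieces as the new starting points.

\section{Notation}

We write $d=n-1$ and $\delta=\delta_\Omega$. The constants implicit in $\lec$ and $\sim$ may always depend on $n,s,t,c_0$. Any further dependence is shown by a subscript or announced. Balls $B(w,r)$ are open and Euclidean. A cube $Q$ has side $\ell(Q)$, and $\lambda Q$ is its concentric dilate. Lebesgue measure, in the dimension at hand, is $|\cdot|$, and $\cH^t_\infty(A)$ is the infimum of $\sum(\diam A_i)^t$ over countable covers of $A$. Since $\cH^t_\infty\ge(\cH^s_\infty)^{t/s}$ for $t\le s$, condition \eqref{e:lcr} passes to smaller exponents.

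Measures are outer measures, as in \cite{Mat95}. We call $\nu$ a {\it $t$-Frostman measure} if $\nu(B(w,r))\le r^t$ for all balls. Every compact set $F$ carries one of mass $\gec\cH^t_\infty(F)$ \cite[Theorem 8.8]{Mat95}.

The {\it quasihyperbolic distance} $k_D(y,z)$ in a domain $D$ is the infimum of $\int_\gamma ds/\delta_D$ over curves from $y$ to $z$, and $k=k_\Omega$. A curve from $y$ of quasihyperbolic length at most $N$ has length at most $e^N\delta(y)$, and $e^{-N}\delta(y)\le\delta\le e^N\delta(y)$ along it.

\begin{definition}\label{d:nta}
A bounded domain $D$ is {\it $C$-NTA with center $x$} if
\begin{enumerate}
\item $B(x,C^{-1}\diam D)\subseteq D$;
\item for $y\in\d D$ and $0<r<\diam D$, both $B(y,r)\cap D$ and $B(y,r)\setminus D$ contain a ball of radius $r/C$ (a {\it corkscrew});
\item for $y,y'\in D$,
\[
k_D(y,y')\le C\log\Big(2+\frac{|y-y'|}{\min\{\delta_D(y),\delta_D(y')\}}\Big).
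\]
\end{enumerate}
It is {\it $C$-chord-arc} if also $C^{-1}r^d\le\cH^d(\d D\cap B(y,r))\le Cr^d$ for $y,r$ as in (2).
\end{definition}

Condition (3) is the Harnack chain condition, since the shortest Harnack chain between two points has length comparable to $1+k_D$; see also \cite{GO79}.

The letter $\vr$ stands for the Euclidean metric in the proof of Theorem \ref{t:main}. In the proof of Theorem \ref{t:walls} it stands for the inner metric, the infimum of the lengths of connecting curves in $\Omega$. Let $\Omega_\vr$ be the completion of $(\Omega,\vr)$, let $\d_\vr\Omega=\Omega_\vr\setminus\Omega$, and let $B_\vr$ denote open balls in $\Omega_\vr$. The identity extends to a $1$-Lipschitz map $\Omega_\vr\to\overline\Omega$ sending $\d_\vr\Omega$ into $\d\Omega$. Euclidean expressions such as $\delta(z)$, $z\in B(w,r)$ or $\cH^t_\infty(E)$ refer to images under this map. A set $Y\subseteq\Omega$ is {\it separated} if the balls $B_\vr(y,10\delta(y))$, $y\in Y$, are pairwise disjoint.

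For Theorem \ref{t:walls} we set $t=d$. If $t=d$, let $\ve=1/10$. If $t<d$, let
\[
\sigma=\frac{t+d}2,\qquad \ve=\min\{1/10,\,4^{-1/(\sigma-t)}\}.
\]

\section{Two lemmas about accessible sets}\label{s:domain}

The following notion records John curves to the points of a set, chosen so that nearby points are approached from the same side.

\begin{definition}
Let $x\in\Omega$, $H\ge1$, and let $Z\subseteq\Omega_\vr$ satisfy $\delta\le\delta(x)$ on $Z$. We say $Z$ is {\it $H$-accessible from $x$} if there are points $a(z,r)\in\Omega$, defined for $z\in Z$ and $r>0$ with $\delta(z)\le r\le\delta(x)$, such that
\begin{enumerate}
\item[(A1)] $\vr(a(z,r),z)\le Hr$ and $\delta(a(z,r))\ge r/H$;
\item[(A2)] $k(a(z,r),a(z',r'))\le H$ whenever $r\le r'\le2r$ and $\vr(z,z')\le r'$;
\item[(A3)] $k(a(z,\delta(x)),x)\le H$, and $k(a(z,\delta(z)),z)\le H$ if $z\in\Omega$.
\end{enumerate}
When $t<d$, we say $Z$ is {\it $H$-thin} if, for all $w$ and $0<r\le R\le\delta(x)$, the set $\{z\in Z\cap B(w,R):\delta(z)\le r\}$ is covered by at most $H(R/r)^\sigma$ balls of radius $r$.
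\end{definition}

Both properties pass to subsets.

\begin{lemma}\label{l:basic}
Let $Z$ be $H$-accessible from $x$ and let $N\ge1$.
\begin{enumerate}
\item If $r/N\le r'\le Nr$ and $\vr(z,z')\le Nr$, then $k(a(z,r),a(z',r'))\lec_{H,N}1$.
\item Let $Y\subseteq\Omega$, with $\delta\le\delta(x)$ on $Y$. If each $y\in Y$ has $k(y,z_y)\le N$ for some $z_y\in Z\cap\Omega$, then $Y$ is $H'$-accessible from $x$, with $H'=H'(H,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $r''=\min\{Nr,\delta(x)\}$. Boundedly many uses of (A2) lead from $a(z,r)$ to $a(z,r'')$ and from $a(z',r')$ to $a(z',r'')$. These two points are at quasihyperbolic distance at most $2H$, by (A2) if $r''=Nr$ and by (A3) otherwise.

(2) We have $\delta(z_y)\sim_N\delta(y)$ and $\vr(y,z_y)\lec_N\delta(y)$. Assign to $(y,r)$ the point $a(z_y,\max\{r,\delta(z_y)\})$. Then (A1) is clear, and (A2) and (A3) follow from (1) and from (A3) for $Z$.
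\end{proof}

\begin{lemma}\label{l:domain}
Let $E\subseteq\d_\vr\Omega$ be nonempty and $H$-accessible from $x$. There is a John domain $D\subseteq\Omega$ with center $x$ such that $\d D\cap\d\Omega=\overline E$. If $\vr$ is Euclidean, then $D$ is NTA with center $x$. If moreover $t<d$ and $E$ is $H$-thin, then $D$ is chord-arc. The constants depend only on $n,t,H$.
\end{lemma}

\begin{proof}
Assume $\delta(x)=1$, and let constants depend on $H$. Fix a curve of quasihyperbolic length at most $2H$ between each pair of points in (A2) for which $r,r'$ are powers of $2$, and between each $a(\xi,1)$ and $x$. Take the Whitney decomposition of $\Omega$ from \cite[Chapter VI]{Ste70}. Its closed dyadic cubes satisfy $\diam Q\le\dist(Q,\Omega^c)\le4\diam Q$, and the sides of touching cubes differ by a factor of at most $4$. Let $\cC$ be the family of those that meet one of the fixed curves.

Let $Q^*$ be the interior of $\frac{17}{16}Q$. Let $Q_*=\frac14Q$, except that $Q_*=\emptyset$ if $x\in Q$. Call $Q^*\setminus Q_*$ the {\it frame} of $Q$, and put
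\[
D=\bigcup_{Q\in\cC}(Q^*\setminus Q_*).
\]
The holes $Q_*$ are there to serve as exterior corkscrews.

\smallskip\noindent{\bf Small scales.}
The cubes touching $Q$ cover $\frac32Q$. So if $Q$ and $Q'$ do not touch, then $\dist(Q^*,Q'^*)\gec\ell(Q)+\ell(Q')$. Also $Q_*$ is at positive distance from $Q'^*$ for $Q'\ne Q$, and hence misses $D$.

Cubes that touch pairwise have a common point. The union of their dilates $Q^*$ is therefore star-shaped with respect to a ball, and the union of their frames is a Lipschitz domain. Up to similarity, only finitely many domains arise in this way, so they are uniformly John and chord-arc. In particular there is $c_1=c_1(n)$ such that, for each $y\in\overline D\cap\Omega$, one of these domains $D_y\subseteq D$ coincides with $D$ in $B(y,2c_1\delta(y))$.

\smallskip\noindent{\bf The John property.}
Each $Q\in\cC$ is joined, by a chain of boundedly many successively touching cubes of $\cC$, to a cube containing some $a(\xi_Q,r_Q)$. Here $r_Q\sim\ell(Q)$ is a power of $2$ and $\dist(Q,\xi_Q)\lec\ell(Q)$. Continue the chain along the fixed curves through $a(\xi_Q,2r_Q),\dots,a(\xi_Q,1),x$. Each doubling takes boundedly many cubes, all of the corresponding size. Travelling through the frames of this {\it ascending chain} gives a John curve between $x$ and any point of the frame of $Q$. Limits of such curves reach all of $\overline D$.

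Thus $D$ is John, $\diam D\sim1$, and $\delta_D(x)\sim1$. Since $\dist(y,E)\lec\delta(y)$ on $D$, and $a(\xi,r)\to\xi$ as $r\to0$, we have $\d D\cap\d\Omega=\overline E$.

\smallskip\noindent{\bf Corkscrews.}
Let $y\in\d D$ and $r<\diam D$. If $r\le C\delta(y)$, use $D_y$. Otherwise, if $C$ is large, $B(y,r/2)$ contains some $\xi\in E$. Let $r'\sim r$ be a power of $2$ with $r'/r$ small. A cube $Q\ni a(\xi,r')$ then has $\ell(Q)\sim r$, $x\notin Q$ and $Q^*\subseteq B(y,r)$. Its frame and its hole contain the two corkscrews.

\smallskip\noindent{\bf Harnack chains.}
Let $\vr$ be Euclidean, and let $y,y'$ lie in the frames of $Q,Q'$. If $|y-y'|<c_1\delta(y)$, use $D_y$. Otherwise $\ell(Q)+\ell(Q')+|\xi_Q-\xi_{Q'}|\lec|y-y'|$. The two ascending chains are then linked at a scale comparable to $|y-y'|$, either by one of the fixed curves or through $x$. Passing from $y$ to a point well inside its frame costs $\lec\log(2+\ell(Q)/\delta_D(y))$ in $k_D$, and ascending to the link costs $\lec\log(2+|y-y'|/\ell(Q))$. The same holds for $y'$, which proves (3) of Definition \ref{d:nta}.

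\smallskip\noindent{\bf Ahlfors regularity.}
The lower bound follows by projecting along the line through the centers of the two corkscrews. For the upper bound let $y\in\d D$. If $r\le c_1\delta(y)$, use $D_y$. Otherwise every $Q\in\cC$ whose frame meets $B(y,r)$ has $\ell(Q)\lec r$ and lies within $C\ell(Q)$ of $E$. By thinness there are $\lec(r/\ell)^\sigma$ such cubes of side $\ell$, and $\cH^d(\overline E)=0$. Summing over dyadic $\ell\lec r$ gives
\[
\cH^d(\d D\cap B(y,r))\lec\sum_\ell(r/\ell)^\sigma\ell^d\lec r^d.\qedhere
\]
\end{proof}

\section{Three lemmas about restarting}\label{s:steps}

\begin{definition}
An {\it $H$-step at $y\in\Omega$} is a set $Z\subseteq B_\vr(y,3\delta(y))$ that is $H$-accessible from $y$, is $H$-thin if $t<d$, and satisfies one of the following after rescaling to $\delta(y)=1$.
\begin{enumerate}
\item[(S1)] $Z\subseteq\d_\vr\Omega$, and $Z$ carries a Borel probability measure giving each ball $B(w,r)$ mass at most $Hr^t$.
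\item[(S2)] $Z$ is a finite separated subset of $\Omega$, with $\delta\le\ve$ on $Z$ and $1\le\sum_{z\in Z}\delta(z)^t\le2$, and
\begin{equation}\label{e:pack}
\sum_{z\in Z\cap B(w,r),\ \delta(z)\le r}\delta(z)^t\le Hr^t\quad\text{for all }w\in\R^n,\ r>0.
\end{equation}
\end{enumerate}
\end{definition}

The constant $H$ may be very large, because it will be paid only once. What matters is the lower bound $1$ in (S2).

\begin{lemma}\label{l:iterate}
Suppose there is an $H$-step at every $y\in\Omega$ with $\delta(y)\le\delta(x)$. Then there is $E\subseteq\d_\vr\Omega$ which is $H'$-accessible from $x$, is $H'$-thin if $t<d$, and has $\cH^t_\infty(E)\ge\delta(x)^t/H'$. Here $H'=H'(n,t,H)$.
\end{lemma}

\begin{proof}
Assume $\delta(x)=1$, and let constants depend on $H$. Fix a step $Z_y$ at each $y$, with its points $a_y(z,r)$. A {\it branch} is a sequence $y_0=x$, $y_{j+1}\in Z_{y_j}$, which is either infinite or ends at a point of $\d_\vr\Omega$. Its terms in $\Omega$ are called {\it nodes}. Since $\vr(y_j,y_{j+1})\le3\delta(y_j)$ and $\delta(y_{j+1})\le\delta(y_j)/10$, each branch has a limit or last point $\xi\in\d_\vr\Omega$, and $\vr(\xi,y_j)\le4\delta(y_j)$ for all $j$. Let $E$ be the set of these points.

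If branches leading to $\xi$ and $\xi'$ first differ at nodes $z\ne z'$, then separation gives
\begin{equation}\label{e:split}
\vr(\xi,\xi')\ge6\max\{\delta(z),\delta(z')\}.
\end{equation}
In particular each $\xi\in E$ has only one branch. For $0<r\le1$ let $y(\xi,r)$ be its last node with $\delta\ge r$, and let $z(\xi,r)$ be the next term. Then $\delta(z(\xi,r))<r$ and $\vr(z(\xi,r),\xi)<4r$. By \eqref{e:split},
\begin{equation}\label{e:same}
y(\xi,r)=y(\xi',r)\quad\text{if }\vr(\xi,\xi')\le2r.
\end{equation}

\smallskip\noindent{\bf Accessibility.}
Put $a(\xi,r)=a_{y(\xi,r)}(z(\xi,r),r)$. Conditions (A1) and (A3) are immediate. For (A2) it is enough to change one variable at a time.

If $\vr(\xi,\xi')\le r$, then $z(\xi,r)$ and $z(\xi',r)$ belong to the same step by \eqref{e:same}, and they are within $9r$ of each other. So Lemma \ref{l:basic}(1) applies.

Now fix $\xi$ and let $r\le r'\le2r$. If $y(\xi,r)=y(\xi,r')$, use (A2) for that step. If not, the node $y=z(\xi,r')$ satisfies $r\le\delta(y)<r'$ and equals $y(\xi,r)$. By (A2) and (A3) for the two steps involved, both $a(\xi,r)$ and $a(\xi,r')$ are within quasihyperbolic distance $2H$ of $y$. So $E$ is $H_1$-accessible for some $H_1\sim1$.

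\smallskip\noindent{\bf Content.}
Choose a branch at random as follows. At a node $y$ of type (S1), use the given measure. At a node $y$ of type (S2), move to $z\in Z_y$ with probability proportional to $\delta(z)^t$. This probability is at most $(\delta(z)/\delta(y))^t$, so any node $y$ is visited with probability at most $\delta(y)^t$. Let $\mu$ be the law of the endpoint.

Let $\xi\in E$, $r\le1$ and $y=y(\xi,r)$. By \eqref{e:same}, the branch of every point of $E\cap B_\vr(\xi,r)$ passes through $y$, and next through a point of $Z_y\cap B(\xi,5r)$ with $\delta<r$. By (S1) or \eqref{e:pack},
\[
\mu(B_\vr(\xi,r))\le\delta(y)^t\,H\,(5r/\delta(y))^t=5^tHr^t.
\]
This bound is trivial for $r>1$.

To pass to a Euclidean ball $B(w,r)$ with $r\le1$, take a maximal family of points $\xi_i\in E\cap B(w,r)$ for which the $a(\xi_i,r)$ are at least $r/H_1$ apart. It has boundedly many members. For any $\xi\in E\cap B(w,r)$, the point $a(\xi,r)$ lies in one of the balls $B(a(\xi_i,r),r/H_1)\subseteq\Omega$, so $\vr(\xi,\xi_i)\lec r$. Hence $\mu(B(w,r))\lec r^t$, and $\cH^t_\infty(E)\gec1$.

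\smallskip\noindent{\bf Thinness.}
Let $t<d$, so that $\vr$ is Euclidean, and let $r\le R\le1$. All $\xi\in E\cap B(w,R)$ have the same node $y^*=y(\xi,R)$. It suffices to cover the points $z(\xi,r)$ by $\lec(R/r)^\sigma$ balls of radius $r$. We sort them according to $y=y(\xi,r)$.

Those with $y=y^*$ lie in $B(w,5R)$ and need $\lec(R/r)^\sigma$ balls. For any other $y$ we need $\lec(\delta(y)/r)^\sigma$ balls. Such a node $y$ equals or descends from a point $z\in Z_{y^*}\cap B(w,5R)$ with $\delta(z)<R$. By \eqref{e:pack}, these points satisfy $\sum\delta(z)^\sigma\le R^{\sigma-t}\sum\delta(z)^t\lec R^\sigma$. At each node $y$ of type (S2),
\[
\sum_{z\in Z_y}\delta(z)^\sigma\le2\ve^{\sigma-t}\delta(y)^\sigma\le\tfrac12\delta(y)^\sigma.
\]
So the sum of $\delta(y)^\sigma$ over the relevant nodes $y\ne y^*$ is $\lec R^\sigma$, as required.
\end{proof}

The next two lemmas produce sets satisfying (S2). In both, $\pi$ is the identity of $\R^n$ or an orthogonal projection onto $\R^d$, $\nu$ is a $t$-Frostman measure on the range of $\pi$, and $V$ is a set with $\nu(V)\ge\theta>0$.

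\begin{lemma}\label{l:select}
Let $Y\subseteq\Omega$ be separated, with $\delta\le\ve$ on $Y$. Suppose that
\begin{equation}\label{e:heavy}
\sum_{y\in Y,\ \dist(\pi y,V')\le A\delta(y)}\delta(y)^t\ge2
\end{equation}
for every $V'\subseteq V$ with $\nu(V')\ge\theta/2$. Then a subset of $Y$ satisfies {\rm(S2)} with $H=1+2(5+2A)^t/\theta$.
\end{lemma}

\begin{proof}
Call $\delta(y)^t$ the weight of $y$. Go through the countable set $Y$ in any order, accepting a point if \eqref{e:pack} remains true when it is added to those already accepted. If the accepted weight ever reaches $1$, stop. It is then at most $2$, and we are done.

Suppose this never happens, so that the total accepted weight is at most $1$. Each rejected $y$ lies in a ball $B(w,r)$, with $r\ge\delta(y)$, containing accepted weight greater than $(H-1)r^t$. By Vitali's lemma there are disjoint balls $B(w_i,r_i)$ of this kind such that each rejected $y$ has $|y-w_i|<5r_i$ and $\delta(y)\le2r_i$ for some $i$. Since $\sum r_i^t\le1/(H-1)$, the set
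\[
V'=V\setminus\bigcup_iB(\pi w_i,(5+2A)r_i)
\]
has $\nu(V')\ge\theta/2$. No rejected point appears in \eqref{e:heavy} for this $V'$, so the sum is at most $1$. This is a contradiction.
\end{proof}

Put $M=4\cdot55^t/\theta$. We call a point $v$ {\it $A$-rich in $S\subseteq\Omega$} if there are $R>0$ and a separated set $Y_v\subseteq S$ such that
\begin{equation}\label{e:rich}
\begin{gathered}
|\pi y-v|\le R\quad\text{and}\quad R/A\le\delta(y)\le\min\{R,\ve\}\quad\text{for }y\in Y_v,\\
\sum_{y\in Y_v}\delta(y)^t\ge MR^t.
\end{gathered}
\end{equation}
Note that $M$ does not depend on $A$.

\begin{lemma}\label{l:rich}
If every $v\in V$ is $A$-rich in $S$, then a subset of $S$ satisfies {\rm(S2)} with $H=H(A,\theta,t)$.
\end{lemma}

\begin{proof}
The radii in \eqref{e:rich} are at most $A\ve$. Choose $v_i\in V$, with radii $R_i$, so that the balls $B(v_i,11R_i)$ are disjoint and the $B(v_i,55R_i)$ cover $V$. Then $Y=\bigcup Y_{v_i}$ is separated. Let $V'\subseteq V$ have $\nu(V')\ge\theta/2$. The indices $i$ for which $B(v_i,55R_i)$ meets $V'$ satisfy $\sum(55R_i)^t\ge\theta/2$. For these, each $y\in Y_{v_i}$ has $\dist(\pi y,V')\le56A\delta(y)$. By the choice of $M$, \eqref{e:heavy} holds with $56A$ in place of $A$.
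\end{proof}

By Lemmas \ref{l:iterate} and \ref{l:domain}, Theorem \ref{t:walls} and the positive part of Theorem \ref{t:main} will follow once we find an $H$-step, with $H\sim1$, at each point where $\delta<\diam\d\Omega$. In the next two sections we take this point to be $0$, with $\delta(0)=1<\diam\d\Omega$. We fix $\xi_0\in\d\Omega$ with $|\xi_0|=1$ and put
\[
F=\overline B(\xi_0,1/10)\setminus\Omega.
\]

\section{The proof of Theorem \ref{t:main} when $t<n-1$}

Here $\vr$ is Euclidean and $\pi$ is the identity. Let $\nu$ be a $t$-Frostman measure on $F$ of mass $\gec1$. Choose a half-open dyadic cube $Q_0$ of side $\ell_0\sim1$, with $\diam3Q_0\le1/10$, such that $\nu(Q_0)\ge2\theta$ for a constant $\theta\sim1$. This fixes $M$. Let $\cD$ be the family of dyadic subcubes of $Q_0$ that meet $\Omega^c$, and let $\widehat Q$ denote the parent of $Q$. We will choose a small $\eta>0$, and then a large integer $m$.

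Declare $\widehat Q_0$ to be {\it clear}, and put $P(\widehat Q_0)=B(0,1/2)$ and $p_{\widehat Q_0}=0$. Inductively, suppose $Q\in\cD$ has a clear parent. Let $P(Q)$ be the set of $q\in3Q$ such that
\[
\big|\{p\in P(\widehat Q):\delta>\eta\ell(Q)\text{ on }[p,q]\}\big|>\tfrac12|P(\widehat Q)|.
\]
Call $Q$ {\it clear} if $|3Q\setminus P(Q)|<|Q|/2$, and {\it blocked} otherwise. For clear $Q$ pick $p_Q\in P(Q)\cap Q$, so that
\begin{equation}\label{e:pQ}
\eta\ell(Q)<\delta(p_Q)\le\sqrt n\,\ell(Q).
\end{equation}
All segments from $P(\widehat Q)$ to $3Q$ lie in $B(0,2)$, and within $C_1\ell(Q)$ of every point of $Q$, where $C_1=C_1(n)\ge1$. Let $E_0$ be the set of $\xi\in Q_0\setminus\Omega$ such that every cube of $\cD$ containing $\xi$ is clear. Each such $\xi$ is a limit of points $p_Q$, so $E_0\subseteq\d\Omega$.

\begin{lemma}\label{l:clear}
The set formed by $0$, $E_0$ and the points $p_Q$ is $C(n,\eta)$-accessible from $0$.
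\end{lemma}

\begin{proof}
Let $Q\in\cD$ be clear. Any two points of $P(Q)$ are joined to a common point of $P(\widehat Q)$ by segments on which $\delta>\eta\ell(Q)$. So $P(Q)$ has quasihyperbolic diameter $\lec1/\eta$, as does $P(\widehat Q_0)$, and $k(p_Q,p_{\widehat Q})\lec1/\eta$.

If $Q'\in\cD$ is a clear cube of the same size whose closure meets that of $Q$, then $Q\subseteq3Q'$. Each of $P(Q)$ and $P(Q')$ then fills more than half of $Q$, so they intersect and $k(p_Q,p_{Q'})\lec1/\eta$. Passing to ancestors, we see that $k(p_Q,p_{Q'})\lec_\eta1$ for any two clear cubes of comparable size whose distance is $\lec_\eta\ell(Q)$.

Put $a(0,1)=0$. For $z=p_Q$, consider $Q$ and its ancestors in $\cD$. For $z\in E_0$, consider the cubes of $\cD$ containing $z$. In either case let $a(z,r)=p_{Q'}$, where $Q'$ is the smallest of these cubes with $\ell(Q')\ge\min\{r,\ell_0\}$. By \eqref{e:pQ}, $\ell(Q')\sim_\eta r$ for $\delta(z)\le r\le1$. Now (A1)--(A3) follow from \eqref{e:pQ} and the preceding paragraphs.
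\end{proof}

Call a clear cube of $\cD$ {\it crowded} if it has more than $2^{m\sigma}$ clear descendants $m$ generations below it.

\begin{lemma}\label{l:gain}
One can fix $\eta$, $m$ and $A$, depending only on $n,s,t,c_0$, so that the following holds. Each blocked or crowded cube $Q$ has a separated set $Y_Q\subseteq B(0,2)$ which satisfies \eqref{e:rich}, with $R=C_1\ell(Q)$, for every $v\in Q$. The union of the sets $Y_Q$ is $H$-accessible from $0$ with $H\sim1$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$, and first let $Q$ be blocked. The pairs $(p,q)\in P(\widehat Q)\times3Q$ for which $[p,q]$ meets $\{\delta\le\eta\ell\}$ have measure at least $\frac14|Q||P(\widehat Q)|\gec\ell^{2n}$. Since $\delta(p)>\eta\ell$, each such segment has a first point, starting from $p$, at which $\delta=\eta\ell$. This point is within quasihyperbolic distance $\lec1/\eta$ of $p_{\widehat Q}$.

Let $Y_Q$ be a maximal separated set of these first points. Each of the segments meets $B(y,20\eta\ell)$ for some $y\in Y_Q$. For fixed $y$ and fixed $q-p$, this confines $p$ to a set of measure $\lec\eta^d\ell^n$. Integrating over $|q-p|\lec\ell$, we get $\#Y_Q\gec\eta^{-d}$. Hence
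\[
\sum_{y\in Y_Q}\delta(y)^t\gec\eta^{t-d}\ell^t.
\]
Fix $\eta\le\ve$ so small that this sum is at least $M(C_1\ell)^t$.

Now let $Q$ be crowded. By \eqref{e:pQ}, the points $p_{Q'}$ of its clear descendants of side $2^{-m}\ell$ contain a separated set $Y_Q$ with $\#Y_Q\gec2^{m\sigma}$, and
\[
\sum_{y\in Y_Q}\delta(y)^t\gec\eta^t2^{m(\sigma-t)}\ell^t.
\]
Fix $m$ so large that this sum is at least $M(C_1\ell)^t$ and $\sqrt n\,2^{-m}\le\ve$. In both cases \eqref{e:rich} holds with $A=C_12^m/\eta$. Accessibility follows from Lemmas \ref{l:clear} and \ref{l:basic}(2).
\end{proof}

Call $Q\in\cD$ {\it good} if it and all its ancestors in $\cD$ are clear and not crowded. The maximal cubes of $\cD$ that are not good are the {\it stopping cubes}. Each of them is blocked or crowded. Let $V$ be their union.

If $\nu(V)<\theta$, put $Z=Q_0\setminus(\Omega\cup V)$. Then $Z\subseteq E_0$ and $\nu(Z)\ge\theta$, so (S1) holds with the measure $\nu|_Z/\nu(Z)$. If $\nu(V)\ge\theta$, apply Lemma \ref{l:rich} with $S$ the union of the $Y_Q$ over stopping cubes. This gives $Z\subseteq S$ satisfying (S2). In both cases $Z$ is accessible and lies in $B(0,2)$, and only thinness remains to be checked.

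A good cube has at most $2^{mn}2^{j\sigma}$ good descendants $j$ generations below it. So, for $r\le R\le1$, a ball of radius $CR$ meets $\lec(R/r)^\sigma$ good cubes of side $\sim r$. Let $z\in Z$ have $\delta(z)\le r$. In the first case, $z$ lies in a good cube of side $\sim r$. In the second, $z\in Y_Q$ for a stopping cube $Q$ with $\ell(Q)\lec r$. If $Q\ne Q_0$, then $z$ is within $Cr$ of a proper ancestor of $Q$ of side $\sim r$, and that ancestor is good. If $Q=Q_0$, then $r\sim1$ and the covering bound is trivial. Thus $Z$ is thin, and it is a step. \qed

\section{The proofs of Theorems \ref{t:main} and \ref{t:walls} when $t=n-1$}

We treat the two theorems together. Either \eqref{e:lcr} holds with $s>d$ and $\vr$ is Euclidean, or $\Omega^c$ has $c_0$-walls and $\vr$ is the inner metric.

\begin{lemma}
There is a unit vector $e$ with $|e-\xi_0|\le1/10$ such that the orthogonal projection of $F$ onto $e^\perp$ has measure $\gec1$.
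\end{lemma}

\begin{proof}
Suppose $s>d$, and let $\lambda$ be an $s$-Frostman measure on $F$ of mass $\gec1$. Its energy $I_d(\lambda)=\iint|y-z|^{-d}\,d\lambda\,d\lambda$ is $\lec1$. By \cite[Theorem 9.7]{Mat95}, the projection of $\lambda$ onto $e^\perp$ has a density $f_e$ for almost every $e$, and $\int_{S^{n-1}}\|f_e\|_2^2\,de\lec I_d(\lambda)$. So $\|f_e\|_2\lec1$ for some $e$ within $1/10$ of $\xi_0$, and the Cauchy--Schwarz inequality gives the claim.

Suppose instead that there are walls, and take $G,B_1,B_2$ for $B(\xi_0,1/10)$. Fix a basis of unit vectors within $1/10$ of $\xi_0$, with determinant $\sim1$. Join the centers of $B_1$ and $B_2$ by a polygonal path with $\lec1$ edges, each parallel to a basis vector, that stays within $c_0/20$ of the segment between the centers. Its translates by $w\in B(0,c_0/20)$ join $B_1$ to $B_2$ in $G$, so they all meet $F$. Hence the translates of one edge meet $F$ for a set of $w$ of measure $\gec1$. Let $e$ be the basis vector parallel to that edge.
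\end{proof}

Rotate so that $e=e_n$. Write points as $(u,h)\in\R^d\times\R$, call $h$ the height, and let $\pi(u,h)=u$. The compact set $U=\pi F$ lies in $\{|u|\le1/5\}$. For $u\in U$ we have $\delta(u,0)\ge4/5$, and $\delta(u,h)=0$ for some $h\in(0,6/5]$. Let $\nu$ be Lebesgue measure on $\R^d$, divided by the volume of the unit ball. Then $\nu(U)\ge3\theta$ for a constant $\theta\sim1$, and this fixes $M$. We will choose constants
\[
\Lambda\ge100,\qquad K\ge2000\Lambda,\qquad L\ge100\Lambda,
\]
in this order, all depending only on $n,s,c_0$.

We follow the vertical line over $u\in U$ for as long as it is a $1/L$-John curve. That is, we put
\[
T(u)=\min_{h\ge0}\big(h+L\delta(u,h)\big),\qquad \Gamma=\{(u,h):u\in U,\ 0\le h\le T(u)\}.
\]
The function $T$ is Lipschitz, $0<T\le6/5$, and
\begin{equation}\label{e:cone}
\delta(u,h)\ge(T(u)-h)/L\quad\text{for }0\le h\le T(u).
\end{equation}
Let $U_0=\{u\in U:\delta(u,T(u))=0\}$. For $u\in U_0$ we regard $(u,T(u))$ as the point of $\d_\vr\Omega$ approached from below. All other points of $\Gamma$ are in $\Omega$, and $\Gamma\subseteq B_\vr(0,2)$.

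\begin{lemma}\label{l:gamma}
The set $\Gamma\cap\{\delta\le1\}$ is $C(L)$-accessible from $0$.
\end{lemma}

\begin{proof}
For $z=(u,h)\in\Gamma$ and any $r>0$ put $a(z,r)=(u,\max\{h-r,0\})$. By \eqref{e:cone}, $\delta(a(z,r))\ge\min\{r/L,4/5\}$, which gives (A1).

For (A2), descend from $a(z,r)$ to $a(z,10Lr')$ and from $a(z',r')$ to $a(z',10Lr')$. Each descent has quasihyperbolic length at most $20L^2$, and the two endpoints are within $r'$ of each other. If $r'\le1/5$, they have $\delta\ge4r'$. If $r'>1/5$, they lie in the disc $\{|u|\le1/5,\ h=0\}$. Either way their quasihyperbolic distance is at most $1$.

The same descent with $r=r'=1$ gives the first half of (A3). For the second half, the point of $\Gamma$ at distance $b$ below $z$ has $\delta\ge\max\{\delta(z)-b,b/L\}\ge\delta(z)/(L+1)$.
\end{proof}

In this section, {\it rich} means $K$-rich in $\Gamma\cap\Omega$. Let $U_1$ be the set of $u\in U\setminus U_0$ whose line does not linger near the boundary, in the sense that
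\begin{equation}\label{e:fast}
\big|\{h\in[0,T(u)]:\delta(u,h)<r\}\big|\le\Lambda r\quad\text{for all }r>0.
\end{equation}
Let $\Gamma_1\subseteq\Omega$ be the part of $\Gamma$ over $U_1$.

\begin{lemma}\label{l:slow}
If $\Lambda\ge80\cdot2^dM$, then every $u\in U\setminus(U_0\cup U_1)$ is rich.
\end{lemma}

\begin{proof}
As $u\notin U_0$, the set in \eqref{e:fast} is empty for small $r$. So there is $r$ such that the inequality fails for $r$ and holds for $r/2$. Then $r<2/\Lambda\le\ve$, and the heights $h\in[0,T(u)]$ with $r/2\le\delta(u,h)<r$ have measure greater than $\Lambda r/2$. At least $\Lambda/80$ of them are at mutual distance $\ge20r$. The corresponding points satisfy \eqref{e:rich} with $R=r$.
\end{proof}

Fix such a $\Lambda$. For $u\in U_1$, let $h_u$ attain the minimum defining $T(u)$, and put $\tau_u=\delta(u,h_u)$. Then $T(u)=h_u+L\tau_u$, and $\tau_u>0$ because $u\notin U_0$. Pick $\xi_u\in\d\Omega$ at distance $\tau_u$ from $(u,h_u)$. So the line passes within $\tau_u$ of $\xi_u$, and then continues for a distance $L\tau_u$. Call $R$ a {\it scale for $u$} if
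\[
\tau_u\le R\le\frac{L\tau_u}{100\Lambda}.
\]
In that case $\Lambda R\le1/50$ and $B(\xi_u,R)\subseteq B((u,h_u),2R)$.

Fix $u\in U_1$ and a scale $R$ for it. The interval $[h_u+2R,h_u+7\Lambda R]$ lies in $[0,T(u)]$ and is longer than $4\Lambda R$. By \eqref{e:fast} it contains a height $h^*$ with $\delta(u,h^*)\ge4R$. Also $\delta(u,h^*)\le8\Lambda R<1$. Put
\[
I=[h_u-2R,h^*].
\]
Since $h_u\ge4/5-\tau_u$, we have $I\subseteq[1/2,T(u)]$.

Let $|v-u|<2R$ and $0<r\le R$, so that $\delta(v,h^*)>2R>r$. If $\delta(v,g)\le r$ for some $g\in I$, take the largest such $g$ and write $y(v,r)=(v,g)$. Then $\delta(y(v,r))=r$. Moving horizontally and then down, we see that
\begin{equation}\label{e:path}
\begin{gathered}
(u,h^*)\in\Gamma_1\text{ is joined to }y(v,r)\text{ by a path}\\
\text{of length at most }11\Lambda R\text{ on which }\delta\ge r.
\end{gathered}
\end{equation}
We call $y(v,r)$ a {\it rear point for $(u,R)$} if
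\[
r\in\{R/K,\,100R/K\}\quad\text{and}\quad\vr(y(v,r),\Gamma_1)\ge20r.
\]
The next two lemmas find rear points under the two hypotheses. In both, the choice of $K$ is independent of $L$.

\begin{lemma}\label{l:thick}
Assume \eqref{e:lcr} with $s>d$, and let $K$ be large. If $u\in U_1$ is not rich, then there is a rear point for $(u,R)$ at every scale $R$ for $u$.
\end{lemma}

\begin{proof}
Put $r=R/K$ and $X=B(\xi_u,R)\setminus\Omega$.

Suppose that some $\zeta=(v,g_0)\in X$ has $\dist(\zeta,\Gamma_1)\ge20r$. Since $g_0\in I$, the point $y(v,r)=(v,g)$ exists, and $g\ge g_0$. If some $p\in\Gamma_1$ had $|p-y(v,r)|<20r$, then $p-(g-g_0)e_n$ would be at distance less than $20r$ from $\zeta$. It would have positive height and lie below $p$, so it would belong to $\Gamma_1$. This is impossible, so $y(v,r)$ is a rear point.

Otherwise each $\zeta\in X$ is at distance less than $20r$ from a point of $\Gamma_1$. Move down from that point until $\delta=20r$. This happens before height $0$ and, by \eqref{e:fast}, within distance $20\Lambda r$. Let $Y_u$ be a maximal separated subset of the points so obtained. The balls $B(y,50\Lambda r)$, $y\in Y_u$, cover $X$. So \eqref{e:lcr} gives $\#Y_u\ge c_0(K/(100\Lambda))^s$, and
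\[
\sum_{y\in Y_u}\delta(y)^d\ge c_0(100\Lambda)^{-s}K^{s-d}R^d\ge M(3R)^d
\]
if $K$ is large. Also $|\pi y-u|\le3R$ on $Y_u$. Thus \eqref{e:rich} holds with radius $3R$, and $u$ is rich.
\end{proof}

\begin{lemma}\label{l:wall}
Assume $\Omega^c$ has $c_0$-walls, and let $K>6000\Lambda/c_0$. Then there is a rear point for $(u,R)$ for every $u\in U_1$ and every scale $R$ for $u$.
\end{lemma}

\begin{proof}
Put $r=R/K$, and suppose there is no rear point. We will use this to cross a wall. First, two facts hold for each $v$ with $|v-u|<2R$.

\smallskip
(i) {\it There is a curve $\gamma_v$ in $\Omega$ that attains every height in $I$ and stays within $20r$ of the line $\{v\}\times\R$. The heights along any subarc stay within $40r$ of the interval between the heights of its endpoints.}

If $y(v,r)$ does not exist, take $\{v\}\times I$. If it exists, a curve in $\Omega$ of length less than $20r$ joins it to some $(v',g')\in\Gamma_1$. Go up from $(v',0)$ to $(v',g')$, follow this short curve to $y(v,r)$, and go up to $(v,h^*)$.

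\smallskip
(ii) {\it The set $\{h\in I:\delta(v,h)\le100r\}$ has measure less than $c_0R/2$.}

If this set is nonempty, its largest element is the height $g$ of $y(v,100r)$. That point is at distance less than $2000r$ from some $(v',g')\in\Gamma_1$. Each $h\le g-2000r$ in the set satisfies $0\le h\le T(v')$ and $\delta(v',h)<2100r$. By \eqref{e:fast} for $v'$, the measure is at most $2000r+2100\Lambda r\le3000\Lambda r<c_0R/2$.

\smallskip
Now take $G,B_1,B_2$ for the ball $B(\xi_u,R)$. Choose points $q_i=(v_i,g_i)$, $0\le i\le N$, along the segment from the center $q_0$ of $B_1$ to the center $q_N$ of $B_2$, with $|q_i-q_{i+1}|\le r$. By convexity,
\[
B(q_i,c_0R)\subseteq G\subseteq B((u,h_u),2R).
\]
By (ii) there are points $p_i=(v_i,h_i)$ with $|h_i-g_i|\le c_0R/4$ and $\delta(p_i)>100r$.

The curve $\gamma_{v_i}$ has points at heights $h_i$ and $h_{i+1}$, and these are within $21r$ of $p_i$ and $p_{i+1}$ respectively. So two short segments and a subarc of $\gamma_{v_i}$ join $p_i$ to $p_{i+1}$ in $\Omega$. By (i), this curve stays within $c_0R/4+62r<c_0R$ of $q_i$, and hence in $G$. Together these curves join $p_0\in B_1$ to $p_N\in B_2$ in $G\cap\Omega$, contrary to Definition \ref{d:walls}.
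\end{proof}

Fix $K$ accordingly. Let $U_2$ be the set of $u\in U_1$ that have a rear point at each of their scales. By Lemmas \ref{l:slow}--\ref{l:wall}, every point of $U\setminus(U_0\cup U_2)$ is rich. Since $\nu(U)\ge3\theta$, one of three cases occurs.

\smallskip\noindent{\bf Case 1:} $\nu(U_0)\ge\theta$. Let $Z=\{(u,T(u)):u\in U_0\}$, and give it the image of $\nu|_{U_0}/\nu(U_0)$ under the Borel map $u\mapsto(u,T(u))$. Balls of radius $r$ get mass at most $r^d/\theta$. By Lemma \ref{l:gamma}, $Z$ is a step of type (S1).

\smallskip\noindent{\bf Case 2:} $\nu(U\setminus(U_0\cup U_2))\ge\theta$. Lemmas \ref{l:rich} and \ref{l:gamma} give a step of type (S2) contained in $\Gamma$.

\smallskip\noindent{\bf Case 3:} $\nu(U_2)\ge\theta$. Put $R_j=(2\Lambda K)^{-j}$. Each $u\in U_2$ has at least
\[
J=\Big\lfloor\frac{\log(L/(100\Lambda))}{\log(2\Lambda K)}\Big\rfloor
\]
of the $R_j$ among its scales. Among the $u\in U_2$ having $R_j$ as a scale, let $N_j$ be a maximal set with mutual distances at least $5R_j$. For $u\in N_j$ choose a rear point $y_{j,u}$ for $(u,R_j)$, and let $Y$ be the set of all these points. By \eqref{e:path} and Lemmas \ref{l:gamma} and \ref{l:basic}(2), $Y$ is accessible from $0$ and lies in $B_\vr(0,3)$. Clearly $\delta\le\ve$ on $Y$.

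We claim that the balls $B_\vr(y_{j,u},10\delta(y_{j,u}))$ are pairwise disjoint. For $y=y_{j,u}$ we have $20\delta(y)\le\vr(y,\Gamma_1)\le11\Lambda R_j$. Therefore
\[
10R_j/K\le\vr(\cdot,\Gamma_1)\le17\Lambda R_j\quad\text{on }B_\vr(y,10\delta(y)).
\]
These ranges are disjoint for different $j$, since $17\Lambda R_{j+1}<10R_j/K$. For the same $j$ and different $u$, the projections of the rear points are more than $R_j$ apart, while the radii are at most $1000R_j/K\le R_j/2$. This proves the claim, so $Y$ is separated.

Let $V'\subseteq U_2$ have $\nu(V')\ge\theta/2$, and consider the pairs $(j,u)$, $u\in N_j$, for which $B(u,5R_j)$ meets $V'$. These balls cover each point of $V'$ at least $J$ times, so $\sum(5R_j)^d\ge J\theta/2$ over these pairs. For each of them,
\[
\delta(y_{j,u})\ge R_j/K\quad\text{and}\quad\dist(\pi y_{j,u},V')\le7R_j\le7K\delta(y_{j,u}).
\]
So the sum in \eqref{e:heavy}, with $A=7K$, is at least $(5K)^{-d}J\theta/2$. We fix $L$ so large that this is at least $2$. Lemma \ref{l:select} then gives a step of type (S2).

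\smallskip
This completes the proof of Theorem \ref{t:walls} and of the positive part of Theorem \ref{t:main}. \qed

\section{The sharpness of Theorem \ref{t:main}}\label{s:examples}

The cases $t>s$ and $t>n-1$ were dealt with in the introduction. Two examples remain.

\begin{lemma}
There is a domain $\Omega\subseteq\R^n$ with lower $d$-content regular complement such that, for every $c>0$, some $x\in\Omega$ with $\delta(x)<\diam\d\Omega$ has $\cH^d(v_x(c))=0$.
\end{lemma}

\begin{proof}
Fix $0<\beta\le1/10$ with $2n(2\beta)^d\le1/2$. Put $\ell_0=1$ and $\ell_{j+1}=\beta\ell_j/(j+1)$. Generation $0$ consists of the closed unit cube. Given a cube $Q$ of generation $j$, divide it into $(j+1)^n$ equal cubes. The children of $Q$ are the closed cubes of side $\ell_{j+1}$ centered at those vertices of this subdivision that lie on $\d Q$. Call $\frac12Q$ the {\it core} of $Q$.

As $Q'$ runs over the children of $Q$, the cubes $4Q'$ are disjoint. They lie in $2Q$, at distance at least $\ell_j/20$ from both the core of $Q$ and $(2Q)^c$. Let $X_j$ be the union of the cores of generations less than $j$ and the cubes $2Q$ of generation $j$. The sets $X_j$ decrease, and each is a finite disjoint union of closed cubes. So $X=\bigcap X_j$ has connected complement, which we call $\Omega$.

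The set $X$ consists of all the cores together with a limit set $X_\infty$. A cube of generation $j$ has at most $2n\,2^d(j+1)^d$ children, so $\sum\ell(Q)^d$ is at least halved from one generation to the next. Hence $\cH^d(X_\infty)=0$.

To check \eqref{e:lcr}, let $\xi\in X$ and $\ell_{j+1}<r\le\ell_j$. It suffices to show $\cH^d_\infty(X\cap B(\xi,Cr))\gec r^d$ for some $C=C(n)$. This is clear if $\xi$ is in a core of generation at most $j$. Otherwise $\xi\in2Q'$ for a child $Q'$ of a cube $Q$ of generation $j$. Then $B(\xi,Cr)$ contains the cores of $\gec((j+1)r/\ell_j)^d$ children centered on one face of $Q$. Their projections onto the plane of that face are disjoint, with total measure $\gec\beta^dr^d$.

Finally fix $c>0$. Let $Q$ have large generation $j$, and take $x\in\d(3Q)$. Then $x\notin X_j$ and $\delta(x)\lec\ell_j$, so a $c$-John curve from $x$ has length $\lec\ell_j/c$. Cores of generation less than $j$ are at distance at least $\ell_{j-1}/20\ge j\ell_j/2$ from $x$, and so are out of reach. To reach the core of a cube $Q'$ of generation $i\ge j$, the curve must cross $\d Q'$. There $\delta\lec\ell_i/(i+1)$, while the remaining length is at least $\ell_i/4$. This too is impossible for large $j$. Hence $v_x(c)\subseteq X_\infty$.
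\end{proof}

\begin{lemma}
There is a domain $\Omega\subseteq\R^n$ with lower $n$-content regular complement such that $\cH^d(\d D\cap\d\Omega)=0$ for every chord-arc domain $D$.
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_0\times\R^{n-2}$, where $\Omega_0$ is the von Koch snowflake domain. It has exterior corkscrews, so \eqref{e:lcr} holds with $s=n$. By self-similarity, there is $\kappa>0$ such that no segment of length $r\le1$ lies within $\kappa r$ of $\d\Omega_0$.

The boundary of a chord-arc domain is rectifiable \cite{DJ90}. Suppose $\d D\cap\d\Omega$ has positive $\cH^d$-measure. Rectifiable sets of finite measure are linearly approximable \cite[Theorem 15.11]{Mat95}, so for some small $r$ a $d$-dimensional disc of radius $r$ lies within $\kappa r$ of $\d\Omega$. This disc contains a segment of length $r$ parallel to $\R^2\times\{0\}$. Its projection to $\R^2$ contradicts the choice of $\kappa$.
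\end{proof}

These two lemmas complete the proof of Theorem \ref{t:main}.

\end{document}
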